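\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{re}{Remark}
\def\e{\varepsilon}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}

\title{A short proof that polylog dimensional subspaces of $\ell_\infty^N$ contain $\ell_\infty^m$\thanks{AMS subject classification: 46B07, 46B20. Key words: dichotomy problem, $\ell_\infty^n$, Lozanovskii factorization.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, deterministic and self-contained proof that every $n$-dimensional subspace of $\ell_\infty^N$ contains a $(1+\eta)$-isomorphic copy of $\ell_\infty^m$ with $m\ge c\eta^2\sqrt n/\log N$. This is the theorem of Schechtman and Tomczak-Jaegermann, with a factor $\log\log N$ removed.
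\end{abstract}

\section{Introduction}

Every $n$-dimensional normed space $2$-embeds into $\ell_\infty^{5^n}$, so a subspace of $\ell_\infty^N$ of dimension about $\log N$ can have any geometry. Pisier's dichotomy problem asks what happens just above this threshold. If $X_N\subset\ell_\infty^N$ and $\dim X_N/\log N\to\infty$, must $X_N$ contain $2$-isomorphic copies of $\ell_\infty^m$ with $m\to\infty$?

A theorem of Maurey, presented in \cite{p}, shows that such a sequence $X_N$ cannot sit uniformly in a space whose dual has non-trivial type. For an arbitrary subspace of dimension $n$, Figiel and Johnson \cite{fj} obtained $m$ of order $\sqrt N$ when $n$ is proportional to $N$, and Bourgain \cite{b} gave a positive answer for $n>(\log N)^4$. Schechtman and Tomczak-Jaegermann \cite{st} then found $(1+\eta)$-isomorphic copies of $\ell_\infty^m$ with
\[
m=c\eta^2\sqrt n/(\log N\log\log N)
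\]
whenever $n>(\log N\log\log N)^2$.

The purpose of this note is to give a simpler proof of their theorem. It comes out in a slightly stronger form.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $0<\eta<1$. Every $n$-dimensional subspace of $\ell_\infty^N$ contains a subspace of dimension
\[
m\ge\frac{\eta^2\sqrt n}{1600\log N}
\]
whose Banach--Mazur distance to $\ell_\infty^m$ is at most $1+\eta$.
\end{thm}

In particular the answer to Pisier's question is positive when $n/(\log N)^2\to\infty$. We do not settle it for smaller $n$. At the other end of the range, Bourgain's estimate for $n\ge N^\beta$, as quoted in \cite{st}, is $m\ge c\eta^5\beta^2\sqrt n/\log(1/\beta)$. Changing one parameter in our proof gives $m\ge c\eta^2\beta\sqrt n$ for large $N$, and so also the order $\sqrt N$ of \cite{fj}; see Remark \ref{re:large}.

From \cite{st}, whose general plan goes back to \cite{b}, we keep the separation of large and small coordinates and the successive removal of disjoint blocks. Two things are different. First, we pick the initial vectors one at a time, keeping an exponential sum small. This device is familiar from derandomization (see \cite{r}, \cite{y}). It replaces the computation of the $2$-summing norm with few vectors, both rounds of random selection, and the moment estimates over dyadic level sets used in \cite{st}. Second, we rescale the vectors by weights of maximal product, as in Lozanovskii's factorization theorem \cite{l}. All blocks then have almost the same norm, so they need not be sorted by size. That sorting was the source of the factor $\log\log N$. The proof below uses no result from the papers cited.

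\section{Proofs}

Scalars are real and logarithms are natural. We view vectors in $\ell_\infty^N$ as functions on $\{1,\dots,N\}$, and take absolute values and minima pointwise. The theorem rests on the following criterion.

\begin{pr}\label{pr:main}
Let $\e>0$ and $0<\delta<1/4$. Suppose that $a_1,\dots,a_k$ are norm one vectors in $\ell_\infty^N$ with
\begin{equation}\label{eq:trunc}
\sum_{i=1}^k\min\{|a_i(j)|,\e\}\le\delta\qquad\mbox{for } j=1,\dots,N.
\end{equation}
Then their span contains a subspace of dimension $m=\lceil\e k\rceil$ whose distance to $\ell_\infty^m$ is at most $1/(1-4\delta)$.
\end{pr}

We begin by finding such vectors in an arbitrary subspace.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}:}
Let $X\subset\ell_\infty^N$ have dimension $n$. For every probability measure $\mu$ on $\{1,\dots,N\}$ with full support there is an $a\in X$ with
\begin{equation}\label{eq:peak}
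\|a\|_\infty=1\qquad\mbox{and}\qquad \int|a|\,d\mu\le\Big(\int a^2\,d\mu\Big)^{1/2}\le\frac1{\sqrt n}.
\end{equation}
This is a classical observation (cf.\ \cite{g}). Take a basis $f_1,\dots,f_n$ of $X$ which is orthonormal in $L_2(\mu)$. Since $\int\sum_l f_l^2\,d\mu=n$, there is a $j$ with $s=\sum_l f_l(j)^2\ge n$. The vector $f=\sum_l f_l(j)f_l$ has $\|f\|_\infty\ge f(j)=s$ and $\|f\|_{L_2(\mu)}=\sqrt s$, so $a=f/\|f\|_\infty$ satisfies (\ref{eq:peak}).

Put $\theta=\eta/40$. We may assume $\theta\sqrt n\ge1$, since otherwise $m=1$ will do. Set
\[
\lambda=\frac{\log N}{\theta},\qquad \e=\frac1\lambda,\qquad k=\lceil\theta\sqrt n\,\rceil\le2\theta\sqrt n.
\]
We choose $a_1,\dots,a_k\in X$ inductively, writing
\[
F_i=\sum_{l=1}^i\min\{|a_l|,\e\},\qquad \Phi_i=\sum_{j=1}^N e^{\lambda F_i(j)},
\]
so that $F_0=0$ and $\Phi_0=N$. Given $a_1,\dots,a_{i-1}$, let $a_i$ satisfy (\ref{eq:peak}) for the measure $\mu(j)=e^{\lambda F_{i-1}(j)}/\Phi_{i-1}$. As $e^u\le1+2u$ for $0\le u\le1$,
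\begin{equation}\label{eq:step}
\frac{\Phi_i}{\Phi_{i-1}}=\int e^{\lambda\min\{|a_i|,\e\}}\,d\mu\le1+\frac{2\lambda}{\sqrt n}.
\end{equation}
Hence $e^{\lambda F_k(j)}\le\Phi_k\le Ne^{2\lambda k/\sqrt n}$ for every $j$, and therefore
\[
F_k(j)\le\frac{\log N}{\lambda}+\frac{2k}{\sqrt n}\le5\theta=\frac\eta8 .
\]
This is (\ref{eq:trunc}) with $\delta=\eta/8$. Proposition \ref{pr:main} gives a subspace of $X$ of dimension $m\ge\e k\ge\theta^2\sqrt n/\log N$ whose distance to $\ell_\infty^m$ is at most $1/(1-\eta/2)\le1+\eta$.
\endpf

For the proposition we need a rescaling after which deleting a few vectors hardly lowers the norm of $\sum_i|a_i|$. The next lemma is a special case of Lozanovskii's theorem \cite{l}, and we include its usual proof.

\begin{lm}\label{lm:weights}
Let $a_1,\dots,a_k$ be norm one vectors in $\ell_\infty^N$. There are $w_1,\dots,w_k\in(0,1]$ such that, for every $S\subset\{1,\dots,k\}$,
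\[
\frac{|S|}{k}\le\Big\|\sum_{i\in S}w_i|a_i|\Big\|_\infty\le1.
\]
\end{lm}

\noindent{\bf Proof:}
Let $w$ maximize $\prod_i w_i$ on the compact set
\[
W=\Big\{w\in[0,\infty)^k:\ \Big\|\sum_{i=1}^k w_i|a_i|\Big\|_\infty\le1\Big\}\subset[0,1]^k.
\]
The maximum is positive, because $(1/k,\dots,1/k)\in W$. Only the lower estimate needs proof. Put $s=\|\sum_{i\in S}w_i|a_i|\|_\infty$ and let $t>0$. Multiply the $w_i$ with $i\in S$ by $1+t$, and then divide all $k$ weights by $1+ts$. By the triangle inequality the new point is in $W$, so maximality gives $(1+t)^{|S|}\le(1+ts)^k$. Comparing derivatives at $t=0$, we get $|S|\le ks$.
\endpf

\noindent{\bf Proof of Proposition \ref{pr:main}:}
Let $b_i=w_ia_i$, with the weights of Lemma \ref{lm:weights}, and let $A_j=\{i:\ |a_i(j)|>\e\}$. By (\ref{eq:trunc}), and since $w_i\le1$,
\begin{equation}\label{eq:split}
|A_j|\le\delta/\e\qquad\mbox{and}\qquad\sum_{i\notin A_j}|b_i(j)|\le\delta\qquad\mbox{for all } j.
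\end{equation}
We choose coordinates $j_1,\dots,j_m$ and disjoint sets $\sigma_r\subset A_{j_r}$ such that
\begin{equation}\label{eq:block}
\sum_{i\in\sigma_r}|b_i(j_r)|\ge1-2\delta .
\end{equation}
Suppose $r\le m$ and $\sigma_1,\dots,\sigma_{r-1}$ have been chosen. Their union has at most $(m-1)\delta/\e\le\delta k$ elements, so its complement $S$ has at least $(1-\delta)k$. By the lemma there is a $j_r$ with $\sum_{i\in S}|b_i(j_r)|\ge1-\delta$. By (\ref{eq:split}), the set $\sigma_r=S\cap A_{j_r}$ satisfies (\ref{eq:block}).

Now put $x_r=\sum_{i\in\sigma_r}{\rm sign}(b_i(j_r))\,b_i$. The sets are disjoint, so $\sum_r|x_r|\le\sum_i|b_i|\le1$ pointwise. Also $x_r(j_r)\ge1-2\delta$, which forces $\sum_{s\ne r}|x_s(j_r)|\le2\delta$. Given scalars $\alpha_1,\dots,\alpha_m$, evaluate at the $j_r$ for which $|\alpha_r|$ is largest to get the first of the inequalities
\[
(1-4\delta)\max_r|\alpha_r|\le\Big\|\sum_{r=1}^m\alpha_rx_r\Big\|_\infty\le\max_r|\alpha_r|.
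\]
The second follows from $\sum_r|x_r|\le1$. Thus $x_1,\dots,x_m$ span the required subspace.
\endpf

\section{Remarks}

\begin{re}\label{re:large}
The estimate in Theorem \ref{thm:main} can be improved to
\[
m\ge\frac{\eta^2\sqrt n}{1600\log N}\,\max\{1,L\},\qquad\mbox{where}\quad L=\log\frac{\eta\sqrt n}{40\log N}.
\]
\end{re}

Assume $L>1$. Keep $\theta$, $\lambda$ and $k$ as in the proof of the theorem, so that $e^L=\sqrt n/\lambda$, but take $\e=L/\lambda$. The value of $\e$ was used only in (\ref{eq:step}) and in the final count. Since $e^u\le1+u+e^Lu^2$ for $0\le u\le L$, the two integral bounds in (\ref{eq:peak}) give
\[
\int e^{\lambda\min\{|a_i|,\e\}}\,d\mu\le1+\frac{\lambda}{\sqrt n}+\frac{e^L\lambda^2}{n}=1+\frac{2\lambda}{\sqrt n}.
\]
So (\ref{eq:step}) still holds, while $\e k$ has been multiplied by $L$.

If $n\ge N^\beta$ and $N$ is large in terms of $\beta$ and $\eta$, then $L\ge\frac\beta4\log N$. This gives $m\ge\eta^2\beta\sqrt n/6400$, as stated in the introduction.

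\begin{re}\label{re:pi1}
In Theorem \ref{thm:main} one may replace $\sqrt n$ by the $1$-summing norm $\pi_1(X)$ of the identity on the subspace $X$.
\end{re}

Recall that for $X\subset\ell_\infty^N$ this is the least $C$ such that $\sum_l\|y_l\|_\infty\le C\|\sum_l|y_l|\|_\infty$ for all finite families in $X$. Given a probability measure $\mu$, let $\rho$ be the minimum of $\int|a|\,d\mu$ over the unit sphere of $X$. Then
\[
\rho\sum_l\|y_l\|_\infty\le\int\sum_l|y_l|\,d\mu\le\Big\|\sum_l|y_l|\Big\|_\infty ,
\]
so $\rho\le1/\pi_1(X)$. The proof of the theorem used only this $L_1$ part of (\ref{eq:peak}), and it goes through with $\pi_1(X)$ in place of $\sqrt n$.

In this form of the theorem, $\log N$ cannot be replaced by a smaller power of $\log N$. Indeed, fix $2\le q<\infty$, let $N=5^n$, and let $X\subset\ell_\infty^N$ be $2$-isomorphic to $\ell_q^n$. The unit vector basis shows that $\pi_1(X)\ge\frac12n^{1-1/q}$, while the cotype of $\ell_q$ keeps $m$ bounded as $n\to\infty$. These examples do not decide whether Theorem \ref{thm:main} itself is sharp.

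\end{document}
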